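\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}{Claim}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{repthm}[1]{\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\RC}{\mathrm{RC}_{\mathrm{pr}}}
\newcommand{\Co}{\mathbb C}
\newcommand{\Po}{\mathbb P}

\begin{document}
\title{Indecomposable ultrafilters under weak forms of strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved that above a strongly compact cardinal, only measurable cardinals and their limits of countable cofinality carry indecomposable ultrafilters. We obtain the same conclusion for all \(\lambda\geq 2^{<\kappa}\) when \(\kappa\) is merely \(\omega_1\)-strongly compact, and we show by forcing that this bound is exact. We also derive the conclusion from a reflection principle for trees that follows from each of strong compactness, the Proper Forcing Axiom, and Rado's Conjecture.
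\end{abstract}

\section{Introduction}
Compactness hypotheses sometimes decide, for all large enough cardinals, a question that ZFC leaves open. One then wants to know how much compactness is responsible and at which cardinal its influence begins. This paper takes up these two problems for a question of Silver.

\begin{defn}
An ultrafilter \(U\) on a set \(X\) is {\it \((\delta,\lambda)\)-indecomposable} if every function on \(X\) with fewer than \(\lambda\) values takes fewer than \(\delta\) values on some set in \(U\). An ultrafilter on a cardinal \(\lambda>\omega_1\) is {\it indecomposable} if it is uniform and \((\omega_1,\lambda)\)-indecomposable.
\end{defn}

Silver \cite{Silver} asked if the existence of an indecomposable ultrafilter on an inaccessible cardinal implies its measurability. Sheard \cite{Sheard} gave a consistent counterexample, and Rinot, You, and Yuan \cite{RYY} gave one that is weakly compact. In the other direction, Goldberg \cite{Structure} showed that there are no counterexamples above a strongly compact cardinal. He later extended his theorem as follows \cite[Theorem 4.5]{Combinatorial}.

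\begin{thm}[Goldberg]\label{GoldbergThm}
Let \(\kappa\) be strongly compact and let \(\delta<\kappa\leq\lambda\). If there is a uniform \((\delta,\lambda)\)-indecomposable ultrafilter on \(\lambda\), then \(\lambda\) is measurable, or else \(\cf(\lambda)<\delta\) and \(\lambda\) is a limit of measurable cardinals.\qed
\end{thm}

Lambie-Hanson, Rinot, and Zhang \cite[Theorem A]{LRZ} then obtained the conclusion for \(\delta=\omega_1\) and all \(\lambda>\omega_1\) from the Proper Forcing Axiom (PFA).

Following Bagaria and Magidor \cite{BM}, for uncountable \(\delta\leq\kappa\) we call \(\kappa\) {\it \(\delta\)-strongly compact} if for every set \(Z\) there is a \(\delta\)-complete fine ultrafilter on \(P_\kappa(Z)\). This is strictly weaker than strong compactness. The least \(\omega_1\)-strongly compact cardinal can be singular \cite{BM}, and Gitik showed that it can be regular without being strongly compact (see \cite[\S1]{RYY}). Our first theorem extends Theorem~\ref{GoldbergThm} to these cardinals.

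\begin{repthm}{MainThm}
Suppose \(\kappa\) is \(\delta\)-strongly compact, \(\lambda\geq 2^{<\kappa}\), and \(\lambda>2^\delta\). If \(\lambda\) carries a uniform \((\delta,\lambda)\)-indecomposable ultrafilter, then \(\lambda\) is measurable, or else \(\cf(\lambda)<\delta\) and \(\lambda\) is a limit of measurable cardinals.
\end{repthm}

The condition \(\lambda>2^\delta\) is automatic unless \(\delta\) is measurable. In particular, the answer to Silver's question is positive from the least \(\omega_1\)-strongly compact cardinal on. For strongly compact \(\kappa\), the theorem contains Theorem~\ref{GoldbergThm} and adds the case \(\delta=\kappa\), \(\lambda>2^\kappa\).

One would like to replace the two arithmetic conditions by \(\lambda\geq\kappa\). This turns out to be impossible: no hypothesis of the theorem can be relaxed by even one cardinal.

\begin{repthm}{Sharp}
Each of the following can be forced, with \(\lambda\) regular and not measurable.
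\begin{enumerate}
\item[(1)] \(\lambda\) is \(\omega_1\)-strongly compact, \(2^{<\lambda}=\lambda^+\), and \(\lambda\) carries an indecomposable ultrafilter.
\item[(2)] \(\kappa\) is supercompact, \(\lambda=2^\kappa\), and \(\lambda\) carries a uniform \((\kappa,\lambda)\)-indecomposable ultrafilter.
\item[(3)] \(\kappa\) is supercompact, \(\lambda>2^{\kappa^+}\), and \(\lambda\) carries a uniform \((\kappa^+,\lambda)\)-indecomposable ultrafilter.
\end{enumerate}
For (1), we start with strongly compact cardinals \(\nu<\lambda\) such that \(2^\lambda=\lambda^+\). For (2) and (3), we start with a supercompact \(\kappa\) and a measurable \(\lambda>\kappa\).
\end{repthm}

Part (2) also gives a consistent negative answer to a problem of Lipparini \cite[Problem 1.1]{Lipparini} at a regular cardinal. Part (3) is an analogue of the optimality result for PFA in \cite{LRZ}.

Our remaining theorem dispenses with fine ultrafilters. A tree is {\it special} if it is a countable union of antichains. Rado's Conjecture, in the form given by Todor\v cevi\'c \cite{Rado}, says that every nonspecial tree has a nonspecial subtree of size \(\omega_1\). Let \(\RC(\kappa)\) be its weakening in which the tree is assumed to be proper as a forcing and the subtree may have any size less than \(\kappa\) (Definition~\ref{RCDef}).

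\begin{repthm}{RadoThm}
Suppose \(\RC(\kappa)\) holds and \(2^\gamma<\lambda\) for all \(\gamma<\kappa\). If \(\lambda\) carries an indecomposable ultrafilter, then \(\lambda\) is measurable, or else \(\cf(\lambda)=\omega\) and \(\lambda\) is a limit of measurable cardinals. In particular, Rado's Conjecture implies that every inaccessible cardinal carrying an indecomposable ultrafilter is measurable.
\end{repthm}

The principle \(\RC(\kappa)\) holds if \(\kappa\) is \(\omega_1\)-strongly compact, and \(\RC(\omega_2)\) follows from PFA, although Rado's Conjecture contradicts PFA. So Theorem~\ref{RadoThm} is a common generalization of the main theorem of \cite{Structure} and the theorem of Lambie-Hanson, Rinot, and Zhang. (Under PFA, \(2^{\omega_1}=\omega_2\), and \(\omega_2\) never carries an indecomposable ultrafilter \cite{KP}.)

\section{Threads and measurability}
The plan of this section is Goldberg's: factor out a small ultrafilter using Silver's theorem, and then use compactness to make the remaining factor internal. We phrase it combinatorially, which separates out the one use of compactness. Lemma~\ref{Counting} is the additional ingredient that gives the exact bound.

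Let \(U\) be an ultrafilter on \(\lambda\). For functions \(f\) and \(g\) on \(\lambda\), write \(f\leq_U g\) if there is a function \(e\) with \(f=e\circ g\) almost everywhere.

\begin{defn}
A {\it finest partition} for \(U\) is a function \(\pi:\lambda\to\rho\), where \(\rho<\lambda\) is an infinite cardinal, such that \(f\leq_U\pi\) for every function \(f\) on \(\lambda\) with fewer than \(\lambda\) values.
\end{defn}

\begin{lma}[Silver]\label{Finest}
If \(\delta\) is uncountable and \(2^\delta<\lambda\), then every \((\delta,\lambda)\)-indecomposable ultrafilter \(U\) on \(\lambda\) has a finest partition \(\pi:\lambda\to\rho\) with \(\rho<\delta\).
\begin{proof}
Suppose not. Every function with fewer than \(\lambda\) values agrees almost everywhere with one that has fewer than \(\delta\) values. Since \(\delta^\delta<\lambda\), we can therefore choose \(f_\alpha:\lambda\to\delta\) for \(\alpha<\delta\) so that \(f_\alpha\not\leq_U F_\alpha\), where \(F_\alpha(\xi)=\langle f_\beta(\xi):\beta<\alpha\rangle\). Take \(A\in U\) with \(|F_\delta[A]|<\delta\). For each \(\alpha<\delta\), since \(f_\alpha\not\leq_U F_\alpha\), some two elements of \(F_\delta[A]\) first differ at \(\alpha\). But there are fewer than \(\delta\) such pairs.
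\end{proof}
\end{lma}

\begin{lma}\label{Counting}
If a uniform ultrafilter \(U\) on \(\lambda\) has a finest partition \(\pi:\lambda\to\rho\), then \(2^\gamma\neq\lambda\) for every cardinal \(\gamma\geq 2^\rho\).
\begin{proof}
Suppose \(2^\gamma=\lambda\), so that \(\lambda^\gamma=\lambda\). Let \(\eta\leq\gamma\) be least with \(2^\eta=\lambda\), and let \(B={}^{<\eta}2\). Since \(\cf(\lambda)>\eta\), we have \(|B|<\lambda\). Every function from \(\lambda\) to \(B\) thus factors through \(\pi\) almost everywhere, so modulo \(U\) there are at most \(\lambda^\rho=\lambda\) such functions.

Fix \(E\subseteq{}^\rho\eta\) of size at most \(\gamma\) such that every function from \(\rho\) to \(\eta\) is everywhere strictly below some member of \(E\). If \(\cf(\eta)>\rho\), the constant functions will do. Otherwise, take all functions into a fixed cofinal subset of \(\eta\) of size at most \(\rho\).

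For \(F:\lambda\to{}^\eta2\) and \(e\in E\), define \(F_e:\lambda\to B\) by \(F_e(\xi)=F(\xi)\res e(\pi(\xi))\). Suppose \(F\) and \(G\) differ almost everywhere. Then for some \(d:\rho\to\eta\), the first difference between \(F(\xi)\) and \(G(\xi)\) is almost always \(d(\pi(\xi))\). If \(e\in E\) lies above \(d\), then \(F_e\) and \(G_e\) differ almost everywhere. Hence modulo \(U\) there are at most \(\lambda^{|E|}=\lambda\) functions from \(\lambda\) to \({}^\eta2\).

Let \(\langle F^\alpha:\alpha<\lambda\rangle\) represent all of them. As \(2^\eta=\lambda\), we can choose \(F(\xi)\in{}^\eta2\) outside \(\{F^\alpha(\xi):\alpha\leq\xi\}\) for each \(\xi<\lambda\). By uniformity, \(F\) differs from each \(F^\alpha\) almost everywhere, a contradiction.
\end{proof}
\end{lma}

The next definition describes a two-cardinal ascent path. It is closely related to the concrete narrow systems of Lambie-Hanson \cite{Narrow}.

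\begin{defn}
Let \(D\) be an ultrafilter on \(\rho<\kappa\). A {\it \(D\)-coherent family} on \(P_\kappa(Z)\) consists of functions \(h^x_i:x\to2\), for \(x\in P_\kappa(Z)\) and \(i<\rho\), such that whenever \(x\subseteq y\), we have \(h^x_i\subseteq h^y_i\) for \(D\)-almost all \(i\). A {\it thread} is a sequence of functions \(H_i:Z\to2\), for \(i<\rho\), such that for each \(x\), we have \(h^x_i\subseteq H_i\) for \(D\)-almost all \(i\).
\end{defn}

\begin{prp}\label{ThreadPrp}
Suppose \(U\) is a uniform ultrafilter on \(\lambda\) with a finest partition \(\pi:\lambda\to\rho\), and let \(D=\pi_*(U)\). Suppose \(\rho<\kappa\), \(2^\gamma<\lambda\) for all \(\gamma<\kappa\), and every \(D\)-coherent family on \(P_\kappa(P(\lambda))\) has a thread. Then \(\lambda\) is measurable, or else \(\cf(\lambda)\leq\rho\) and \(\lambda\) is a limit of measurable cardinals.
\begin{proof}
For \(\xi<\lambda\), let \(\chi_\xi:P(\lambda)\to2\) be the characteristic function of the principal ultrafilter at \(\xi\). If \(x\in P_\kappa(P(\lambda))\), the map \(\xi\mapsto\chi_\xi\res x\) has fewer than \(\lambda\) values. So there are \(h^x_i:x\to2\) with \(\chi_\xi\res x=h^x_{\pi(\xi)}\) for almost all \(\xi\). These form a \(D\)-coherent family. Let \(\langle H_i:i<\rho\rangle\) be a thread, and let \(W_i=\{A\subseteq\lambda:H_i(A)=1\}\). For any subsets \(A_i\) of \(\lambda\), considering \(x=\{A_i:i<\rho\}\) shows that
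\begin{equation}\label{Los}
\{\xi<\lambda:\xi\in A_{\pi(\xi)}\}\in U\iff\{i<\rho:A_i\in W_i\}\in D.\tag{\(*\)}
\end{equation}

For \(D\)-almost all \(i\), the map \(H_i\) respects complements and binary intersections, since otherwise a choice of counterexamples would contradict \eqref{Los}. So almost every \(W_i\) is an ultrafilter. Almost every \(W_i\) is nonprincipal, since otherwise \eqref{Los}, applied to singletons, would put a set of size at most \(\rho\) in \(U\).

Fix \(\mu<\lambda\). We claim that almost every \(W_i\) is \(\mu^+\)-complete. If not, choose \(f_i:\lambda\to\mu\) so that for almost all \(i\), no fiber of \(f_i\) is in \(W_i\). There is \(e:\rho\to\mu\) with \(f_{\pi(\xi)}(\xi)=e(\pi(\xi))\) for almost all \(\xi\). Then \eqref{Los} fails for \(A_i=f_i^{-1}\{e(i)\}\).

For the \(i\) such that \(W_i\) is a countably complete nonprincipal ultrafilter, let \(\lambda_i\leq\lambda\) be its completeness, which is a measurable cardinal. By the claim, either some \(\lambda_i\) equals \(\lambda\), or the \(\lambda_i\) are cofinal in \(\lambda\).
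\end{proof}
\end{prp}

The proof also identifies the ultrafilter: by \eqref{Los} for constant sequences, \(U\) is the \(D\)-limit of the \(W_i\).

\begin{thm}\label{MainThm}
Suppose \(\kappa\) is \(\delta\)-strongly compact, \(\lambda\geq 2^{<\kappa}\), and \(\lambda>2^\delta\). If \(\lambda\) carries a uniform \((\delta,\lambda)\)-indecomposable ultrafilter, then \(\lambda\) is measurable, or else \(\cf(\lambda)<\delta\) and \(\lambda\) is a limit of measurable cardinals.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{MainThm}]
Let \(U\) be the given ultrafilter, and let \(\mathcal W\) be a \(\delta\)-complete fine ultrafilter on \(P_\kappa(P(\lambda))\). The completeness of \(\mathcal W\) is a measurable cardinal \(\sigma\) with \(\delta\leq\sigma\leq\kappa\). (So \(2^\delta<\kappa\) unless \(\delta\) is measurable.) By Lemma~\ref{Finest}, \(U\) has a finest partition \(\pi:\lambda\to\rho\) with \(\rho<\delta\). Then \(2^\rho<\sigma\leq\kappa\). Since \(2^{<\kappa}\leq\lambda\), Lemma~\ref{Counting} gives \(2^\gamma<\lambda\) for all \(\gamma<\kappa\).

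Let \(D=\pi_*(U)\). By Proposition~\ref{ThreadPrp}, it suffices to thread an arbitrary \(D\)-coherent family \(\langle h^x_i\rangle\) on \(P_\kappa(P(\lambda))\). Let \(H_i(A)\) be the value of \(h^y_i(A)\) for \(\mathcal W\)-almost all \(y\). If this is not a thread, there are \(x\), a set \(S\in D\), and \(A_i\in x\) with \(h^x_i(A_i)\neq H_i(A_i)\) for all \(i\in S\). Let \(z=\{A_i:i\in S\}\). Since \(\mathcal W\) is \(\rho^+\)-complete and fine, there is \(y\supseteq z\) with \(h^y_i(A_i)=H_i(A_i)\) for all \(i\in S\). But \(h^x_i\res z=h^z_i=h^y_i\res z\) for \(D\)-almost all \(i\), a contradiction.
\end{proof}

\section{Rado's Conjecture}
\begin{defn}\label{RCDef}
A tree of height \(\omega_1\) is {\it proper} if every node has extensions on all higher levels and forcing with the tree is proper. For a cardinal \(\kappa\geq\omega_2\), \(\RC(\kappa)\) states that every proper tree has a nonspecial subtree of size less than \(\kappa\).
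\end{defn}

The similar restriction of Rado's Conjecture to Baire trees is studied in \cite{Zhang}.

\begin{lma}\label{Sources}
Rado's Conjecture and PFA each imply \(\RC(\omega_2)\). If \(\kappa\) is \(\omega_1\)-strongly compact, then \(\RC(\kappa)\) holds.
\begin{proof}
A proper tree \(T\) is nonspecial, since forcing with it preserves \(\omega_1\) and adds an uncountable branch. So Rado's Conjecture applies to it. Under PFA, \(T\) has an uncountable branch, which is a nonspecial subtree of size \(\omega_1\). Finally, let \(\mathcal W\) be a countably complete fine ultrafilter on \(P_\kappa(T)\). If each \(x\in P_\kappa(T)\) had a coloring \(c_x:x\to\omega\) whose fibers are antichains, the pointwise \(\mathcal W\)-limit of these colorings would show that \(T\) is special.
\end{proof}
\end{lma}

\begin{thm}\label{RadoThread}
Assume \(\RC(\kappa)\), and let \(D\) be an ultrafilter on \(\omega\). Then for every set \(Z\), every \(D\)-coherent family on \(P_\kappa(Z)\) has a thread.
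\end{thm}
\begin{proof}
Suppose \(\langle h^x_n\rangle\) has no thread. We build a proper tree whose subtrees of size less than \(\kappa\) are special.

Consider the pairs \(a=(x_a,\mathcal H_a)\), where \(x_a\subseteq Z\) and \(\mathcal H_a\subseteq{}^Z2\) have size at most \(\omega_1\), ordered by inclusion in both coordinates. Write \(h^a_n\) for \(h^{x_a}_n\), and let
\[A_a=\{n<\omega:\text{no member of }\mathcal H_a\text{ extends }h^a_n\}.\]
Call \(a\) an {\it entry} if \(A_a\in D\), and let \(I\) be the set of entries.

\begin{clm}\label{Cofinal}
Every pair lies below an entry. In particular, every countable subset of \(I\) has an upper bound in \(I\).
\end{clm}
\begin{proof}
Given \((x,\mathcal H)\), enlarge \(x\) so that distinct members of \(\mathcal H\) differ on \(x\). Let \(H_n\) be the unique member of \(\mathcal H\) extending \(h^x_n\) if there is one, and any element of \({}^Z2\) otherwise. Since \(\langle H_n:n<\omega\rangle\) is not a thread, there is \(y\) with \(h^y_n\not\subseteq H_n\) for almost all \(n\). By coherence, we may replace \(y\) with a countable subset containing a point of disagreement for each such \(n\). For almost all \(n\), the function \(h^{x\cup y}_n\) extends both \(h^x_n\) and \(h^y_n\). Thus \((x\cup y,\mathcal H)\) is an entry.
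\end{proof}

Say that \(f:Z\to2\) {\it meets} a set \(Y\subseteq I\) if \(h^b_n\subseteq f\) for some \(b\in Y\) and \(n\in A_b\). The first half of the next proof adapts Kurepa's argument that narrow trees have branches.

\begin{clm}\label{Avoid}
Suppose that for each \(a\in I\), \(Y_a\) is a countable set of entries above \(a\). Then for every \(k<\omega\), there is a countable \(F\subseteq I\) with the following property: for all \(f_0,\dots,f_k\in{}^Z2\), there is \(a\in F\) such that none of \(f_0,\dots,f_k\) meets \(Y_a\).
\end{clm}
\begin{proof}
Assume first that the claim fails for \(k=0\). For \(x\subseteq Z\) of size at most \(\omega_1\), let \(L(x)\) be the set of \(\tau:x\to2\) such that for every countable \(F\subseteq I\), some \(f\supseteq\tau\) meets \(Y_a\) for all \(a\in F\). By assumption, \(L(\emptyset)\neq\emptyset\).

If \(x\subseteq x_a\), the functions meeting \(Y_a\) have only countably many restrictions to \(x\). Hence every \(L(x)\) is countable. For \(x\subseteq y\), restriction maps \(L(y)\) into \(L(x)\), and we check that it is onto. Suppose \(\tau\in L(x)\) has no extension in \(L(y)\). Fix \(a\in I\) with \(y\subseteq x_a\). For each of the countably many \(\tau'\supseteq\tau\) that are restrictions to \(y\) of functions meeting \(Y_a\), choose a countable set witnessing \(\tau'\notin L(y)\). The union of these sets and \(\{a\}\) witnesses \(\tau\notin L(x)\), a contradiction. In particular, every \(L(x)\) is nonempty.

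There is an \(x\) such that \(L(y)\to L(x)\) is injective for all \(y\supseteq x\). Otherwise, take an increasing sequence \(\langle x_\alpha:\alpha<\omega_1\rangle\), with union \(y\), such that no map \(L(x_{\alpha+1})\to L(x_\alpha)\) is injective. Since \(L(y)\) is countable, \(L(y)\to L(x_\alpha)\) is injective for some \(\alpha\). This is impossible because \(L(y)\to L(x_{\alpha+1})\) is onto.

Fix such an \(x\) and an element of \(L(x)\). Its unique extensions combine into a function \(H:Z\to2\) with \(H\res y\in L(y)\) for all \(y\). Take \(a\in I\) with \(H\in\mathcal H_a\), and let \(y=\bigcup_{b\in Y_a}x_b\). Some extension of \(H\res y\) meets \(Y_a\), so \(H\) meets \(Y_a\). But \(H\in\mathcal H_b\) for all \(b\in Y_a\), which contradicts the definition of \(A_b\). This proves the case \(k=0\).

Now assume the claim holds for \(k\) and all families. For each \(c\in I\), there is a witness \(F_c\) for \(k\) consisting of entries above \(c\): apply the hypothesis to the family \(a\mapsto Y_{a'}\), where \(a'\) is an upper bound of \(a\) and \(c\). Let \(Y'_c=\bigcup_{a\in F_c}Y_a\), and let \(G\) witness the case \(0\) for \(\langle Y'_c:c\in I\rangle\). Given \(f_0,\dots,f_{k+1}\), choose \(c\in G\) such that \(f_{k+1}\) does not meet \(Y'_c\), and then \(a\in F_c\) such that none of \(f_0,\dots,f_k\) meets \(Y_a\). So \(\bigcup_{c\in G}F_c\) is a witness for \(k+1\).
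\end{proof}

Let \(T\), ordered by end-extension, consist of the empty sequence and all nondecreasing sequences of entries \(\langle a_\zeta:\zeta\leq\alpha\rangle\), with \(\alpha<\omega_1\), such that for every limit \(\beta\leq\alpha\) and every \(n<\omega\), the set
\begin{equation}\label{Bounded}
\{\zeta<\beta:n\in A_{a_\zeta}\text{ and }h^{a_\zeta}_n\subseteq h^{a_\beta}_n\}\tag{\(\dagger\)}
\end{equation}
is bounded in \(\beta\).

\begin{clm}\label{Proper}
\(T\) is a proper tree.
\end{clm}
\begin{proof}
Let \(N\) be a countable elementary substructure of a large \(H(\chi)\) containing the objects above, and let \(s_0\in T\cap N\). Enumerate the dense open subsets of \(T\) in \(N\) as \(\langle O_k:k<\omega\rangle\). By Claim~\ref{Cofinal}, fix an upper bound \(a^*\in I\) of \(I\cap N\). Extend each \(h^{a^*}_n\) to some \(f_n:Z\to2\).

Suppose \(s_k\in T\cap N\) is given. For each \(a\in I\), choose a proper extension \(t_a\in O_k\) of \(s_k\) whose set \(Y_a\) of new entries lies above \(a\). This is possible because we may begin by appending an entry above \(a\) and above those of \(s_k\). By elementarity, we may assume that \(a\mapsto t_a\) is in \(N\), along with a set \(F\) as in Claim~\ref{Avoid}. Since \(F\) is countable, \(F\subseteq N\). Let \(s_{k+1}=t_a\) for some \(a\in F\) such that none of \(f_0,\dots,f_k\) meets \(Y_a\). Then \(s_{k+1}\in O_k\cap N\).

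Let \(t\) be \(\bigcup_k s_k\) followed by \(a^*\). It is nondecreasing since the entries of each \(s_k\) are in \(N\). At the last position of \(t\), the set \eqref{Bounded} for \(n\) is contained in \(\dom(s_n)\). Thus \(t\in T\), and \(t\) is an \(N\)-generic condition extending \(s_0\).

It remains to see that the nodes of length greater than \(\alpha\) are dense for every \(\alpha<\omega_1\). This follows by induction. At successors, append an entry. At a limit \(\alpha\), run the construction with \(\alpha\subseteq N\).
\end{proof}

The last step is the pressing down argument for trees of \cite{Trees}.

\begin{clm}\label{Special}
Every subtree \(S\) of \(T\) of size less than \(\kappa\) is special.
\end{clm}
\begin{proof}
We may assume that \(S\) is closed downwards. Let \(x\in P_\kappa(Z)\) be the union of the sets \(x_a\) for entries \(a\) occurring in \(S\). For a nonempty node \(s=\langle a_\zeta:\zeta\leq\alpha\rangle\) of \(S\), choose \(n(s)\in A_{a_\alpha}\) with \(h^{a_\alpha}_{n(s)}\subseteq h^x_{n(s)}\). If \(\alpha\) is not a limit, let \(r(s)=s\res\alpha\). If \(\alpha\) is a limit, let \(r(s)\) be a node strictly below \(s\) whose domain contains the set \eqref{Bounded} for \(\beta=\alpha\) and \(n=n(s)\).

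There are no nonempty nodes \(s\subsetneq t\) of \(S\) with \(r(s)=r(t)\) and \(n(s)=n(t)=n\). Indeed, we would have \(r(t)\subsetneq s\subsetneq t\), so \(t=\langle a_\zeta:\zeta\leq\beta\rangle\) for a limit \(\beta\). Let \(\alpha\) be the last position of \(s\). Both \(h^{a_\alpha}_n\) and \(h^{a_\beta}_n\) are restrictions of \(h^x_n\), and \(x_{a_\alpha}\subseteq x_{a_\beta}\). Hence \(\alpha\) belongs to \eqref{Bounded}, although \(\alpha\notin\dom(r(t))\).

Color \(s\in S\) by the finite sequence \(\langle n(r^l(s)):l<m\rangle\), where \(r^m(s)=\emptyset\). Suppose distinct comparable nodes \(s\) and \(t\) have the same color. For the largest \(l\) with \(r^l(s)\neq r^l(t)\), the nodes \(r^l(s)\) and \(r^l(t)\) contradict the previous paragraph. So the color classes are antichains.
\end{proof}

Claims~\ref{Proper} and~\ref{Special} contradict \(\RC(\kappa)\).
\end{proof}

\begin{thm}\label{RadoThm}
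Suppose \(\RC(\kappa)\) holds and \(2^\gamma<\lambda\) for all \(\gamma<\kappa\). If \(\lambda\) carries an indecomposable ultrafilter, then \(\lambda\) is measurable, or else \(\cf(\lambda)=\omega\) and \(\lambda\) is a limit of measurable cardinals. In particular, Rado's Conjecture implies that every inaccessible cardinal carrying an indecomposable ultrafilter is measurable.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{RadoThm}]
Since \(\kappa\geq\omega_2\), we have \(2^{\omega_1}<\lambda\), so Lemma~\ref{Finest} gives a finest partition \(\pi:\lambda\to\omega\). Apply Theorem~\ref{RadoThread} and Proposition~\ref{ThreadPrp}. The last statement follows from Lemma~\ref{Sources}.
\end{proof}

\begin{qst}
Does Rado's Conjecture also rule out indecomposable ultrafilters on cardinals \(\lambda\leq2^{\omega_1}\)? Does semistationary reflection imply a positive answer to Silver's question?
\end{qst}

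\section{Optimality of the bounds}
Our counterexamples use Kunen's method \cite{Kunen} of destroying a large cardinal property in such a way that further forcing restores the embeddings. This method was applied to indecomposable ultrafilters in \cite{Sheard,LRZ,RYY}. Here the further forcing will always be Cohen forcing, and we will imitate its generic filter by a system of small ultrafilters. For Theorem~\ref{Sharp}(1) we need two kinds of system in one model: a narrow one for indecomposability and countably complete ones for compactness.

Throughout this section, \(\gamma\) is a strongly Mahlo cardinal, and \(\Co(\Theta)\) is the forcing whose conditions are the partial functions from \(\Theta\) to \(2\) of size less than \(\gamma\). It is \(\gamma\)-directed closed and has the \(\gamma^+\)-chain condition. So it preserves cofinalities and the Mahloness of \(\gamma\).

\begin{defn}
A {\it generic system} on \(\Theta\) is a family of ultrafilters \(\mathcal U_x\) on \({}^x2\), for \(x\in P_\gamma(\Theta)\), such that:
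\begin{enumerate}
\item[(a)] If \(x\subseteq y\), then \(\mathcal U_x\) is the image of \(\mathcal U_y\) under restriction.
\item[(b)] For every dense open \(O\subseteq\Co(\Theta)\), there is an \(x\) with \(O\cap{}^x2\in\mathcal U_x\).
\end{enumerate}
The system is {\it \(\nu\)-complete} if each \(\mathcal U_x\) is. It has {\it width less than \(\delta\)} if each \(\mathcal U_x\) contains a set of size less than \(\delta\).
\end{defn}

Every generic system has width less than \(\gamma\). We call a \(V\)-ultrafilter \(G\) on \(X\) {\it \(\lambda\)-complete over \(V\)} if every function in \(V\) from \(X\) to an ordinal below \(\lambda\) is constant on a set in \(G\).

\begin{lma}\label{Transfer}
Suppose \(\omega\leq\nu<\gamma<\lambda\) and there is a \(\nu\)-complete generic system on \(\Theta\) of width less than \(\delta\). Let \(F\) be a filter on \(X\). Suppose \(\Co(\Theta)\) forces that \(\dot G\supseteq F\) is a \(V\)-ultrafilter on \(X\) that is \(\lambda\)-complete over \(V\). Then \(F\) extends to a \(\nu\)-complete \((\delta,\lambda)\)-indecomposable ultrafilter.
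\begin{proof}
Put \(A\in U\) if for some \(x\), \(\mathcal U_x\)-almost every \(p\) forces \(A\in\dot G\). By (a), \(U\) is a proper filter extending \(F\), and by (b) it is an ultrafilter. Let \(f:X\to\mu\), where \(\mu<\lambda\). By (b), there are \(x\), a set \(E\in\mathcal U_x\) of size less than \(\delta\), and ordinals \(\xi_p<\mu\) such that each \(p\in E\) forces \(f^{-1}\{\xi_p\}\in\dot G\). Then \(f^{-1}\{\xi_p:p\in E\}\in U\). If \(\mu<\nu\), we can shrink \(E\) to make \(\xi_p\) constant.
\end{proof}
\end{lma}

The idea of generating a filter from small pieces of dense sets, used in the next proof, comes from constructions of nonregular ultrafilters such as Huberich's \cite{Huberich}.

\begin{lma}\label{Wide}
Suppose \(|\Theta|\geq\gamma\), and \(\nu<\gamma\) is either \(\omega\) or strongly compact. Then there is a \(\nu\)-complete generic system on \(\Theta\) that remains one after any forcing that adds no sequences of ordinals of length less than \(\gamma\) and preserves the Mahloness of \(\gamma\).
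\begin{proof}
If \(x\subseteq\Theta\) and \(|x|\) is an inaccessible cardinal strictly between \(\nu\) and \(\gamma\), let \(\Co_x\) be the set of conditions \(p\) with \(\dom(p)\subseteq x\) and \(|p|<|x|\). Call \(E\) {\it locally dense} if it is a dense subset of some \(\Co_x\). Let \([E]\) be the set of functions in \({}^\Theta2\) that extend a member of \(E\).

We claim that any fewer than \(\nu\) of the sets \([E]\) have a common point. List the given sets in a wellordered sequence \(E_k\subseteq\Co_{x_k}\) with \(|x_k|\) nondecreasing. We recursively choose pairwise compatible \(p_k\in E_k\). At stage \(k\), the condition \(q=\bigcup_{l<k}p_l\) has size less than \(|x_k|\), since \(|x_k|\) is regular and greater than \(\nu\). So \(q\res x_k\in\Co_{x_k}\). Any extension \(p_k\in E_k\) of \(q\res x_k\) is compatible with \(q\). A total function extending every \(p_k\) proves the claim.

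By the hypothesis on \(\nu\), some \(\nu\)-complete ultrafilter on \({}^\Theta2\) contains all the sets \([E]\). Let \(\mathcal U_x\) be its image under restriction to \(x\). In an extension of the stated kind, possibly the trivial one, the \(\mathcal U_x\) are still \(\nu\)-complete ultrafilters satisfying (a), and there are no new locally dense sets. For (b), it therefore suffices to show that in the extension every dense open \(O\) contains a locally dense set.

Build a continuous, strictly increasing sequence \(\langle y_\alpha:\alpha<\gamma\rangle\) in \(P_\gamma(\Theta)\) such that every condition with domain contained in \(y_\alpha\) has an extension in \(O\) with domain contained in \(y_{\alpha+1}\). Since \(\gamma\) is Mahlo, there is an inaccessible \(\mu\) with \(\nu<\mu<\gamma\) and \(|y_\alpha|<\mu\) for all \(\alpha<\mu\). Then \(|y_\mu|=\mu\), and \(O\cap\Co_{y_\mu}\) is dense in \(\Co_{y_\mu}\).
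\end{proof}
\end{lma}

Next we add a narrow generic system by forcing. Fix an infinite regular cardinal \(\rho<\gamma\). Let \(S(x)\) be the set of sequences \(s=\langle s_i:i<\rho\rangle\) of functions from \(x\) to \(2\). Restrictions, unions, and sums modulo \(2\) of such sequences are taken separately for each \(i\). Write \(s=^*t\) if \(s_i=t_i\) for all sufficiently large \(i<\rho\).

\begin{defn}
A condition in \(\Po(I)\) is a function \(p\) with domain \(P(x_p)\), for some \(x_p\in P_\gamma(I)\), such that \(p(y)\in S(y)\) and \(p(y)=^*p(x_p)\res y\) for all \(y\subseteq x_p\). Conditions are ordered by reverse inclusion.
\end{defn}

We will extend conditions as follows. Suppose \(\mathcal A\) is a set of conditions that agree on their common domains, \(x\in P_\gamma(I)\), and \(s\in S(x)\). Suppose also that \(x_p\subseteq x\) and \(p(x_p)=^*s\res x_p\) for all \(p\in\mathcal A\). Assigning the value \(s\res y\) to each \(y\subseteq x\) outside the domain of \(\bigcup\mathcal A\) gives a common extension of \(\mathcal A\), which we call its {\it completion by \(s\)}.

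In particular, the union \(h\) of a generic filter is defined on all of \(P_\gamma(I)^V\). We identify the filter with \(h\). Moreover, \(\Po(I)\) is \(\rho\)-directed closed. For if \(\mathcal A\) is directed and \(|\mathcal A|<\rho\), then for all sufficiently large \(i\) the functions \(p(x_p)_i\), \(p\in\mathcal A\), are pairwise compatible, so a suitable \(s\) exists.

The key property of this forcing is that new coordinates can be supplied by Cohen forcing.

\begin{lma}\label{Projection}
Suppose \(I\) and \(J\) are disjoint, \(|I\cup J|\geq\gamma\), and \(|\Theta|\geq|I\cup J|^{<\gamma}\). Then there is a projection from a dense subset of \(\Po(I)\times\Co(\Theta)\) onto \(\Po(I\cup J)\) that sends each pair \((p,c)\) to an extension of \(p\).
\begin{proof}
Let \(\mathcal Y=\{y\in P_\gamma(I\cup J):y\not\subseteq I\}\), regarded as disjoint from \(J\). Set \(Q_z={}^\rho2\) for \(z\in J\), and \(Q_y=\{e\in S(y):e=^*0\}\) for \(y\in\mathcal Y\). Let \(\mathbb Q\) be the forcing of partial choice functions of size less than \(\gamma\) for \(\langle Q_t:t\in J\cup\mathcal Y\rangle\). Each \(Q_t\) has size less than \(\gamma\). So we can choose disjoint blocks \(B_t\in P_\gamma(\Theta)\) and surjections from \({}^{B_t}2\) onto \(Q_t\). These define a projection onto \(\mathbb Q\) from the dense set of conditions in \(\Co(\Theta)\) whose domains split no block. Hence we may replace \(\Co(\Theta)\) by \(\mathbb Q\).

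Consider the dense set of \((p,q)\in\Po(I)\times\mathbb Q\) such that for some \(u\in P_\gamma(J)\),
\[\dom(q)=u\cup\{y\in\mathcal Y:y\subseteq x_p\cup u\}.\]
View \(q\res u\) as an element \(s\) of \(S(u)\). Send \((p,q)\) to the function \(r\supseteq p\) on \(P(x_p\cup u)\) given for \(y\not\subseteq I\) by
\begin{equation}\label{Sum}
r(y)=\bigl(p(y\cap I)\cup (s\res(y\cap J))\bigr)+q(y).\tag{\(\ddagger\)}
\end{equation}
Then \(r(y)=^*(p(x_p)\cup s)\res y\) for every \(y\), so \(r\) is a condition. The map preserves the order and sends the trivial pair to the trivial condition.

Suppose \(r'\) extends \(r\). Let \(p'\) be the restriction of \(r'\) to subsets of \(I\), let \(u'=x_{r'}\cap J\), and let \(s'=s\cup(r'(x_{r'})\res(u'\setminus u))\). Since \(s=^*r'(x_{r'})\res u\), we have \(p'(x_{p'})\cup s'=^*r'(x_{r'})\). So for every \(y\in\mathcal Y\) contained in \(x_{r'}\), equation \eqref{Sum} for \(r'\), \(p'\), and \(s'\) has a unique solution \(q'(y)\in Q_y\). Together with \(s'\), these solutions form an extension \(q'\) of \(q\), and \((p',q')\) is sent to \(r'\).
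\end{proof}
\end{lma}

Suppose \(\theta=\theta^{<\gamma}\geq\gamma\). Taking \(I=\emptyset\), we see that every extension by \(\Po(\theta)\) is contained in an extension by \(\Co(\theta)\). So \(\Po(\theta)\) preserves cofinalities, adds no sequences of ordinals of length less than \(\gamma\), and keeps \(\gamma\) Mahlo. In particular, it does not change any \(\Co(\Theta)\).

\begin{lma}\label{Narrow}
If \(\theta=\theta^{<\gamma}\geq\gamma\) and \(h\) is generic for \(\Po(\theta)\), then in \(V[h]\) there is a generic system on \(\theta\) of width less than \(\rho^+\).
\begin{proof}
Fix a uniform ultrafilter \(D\) on \(\rho\), and let \(\mathcal U_x\) be its image under \(i\mapsto h(x)_i\). Clause (a) and the bound on the width are immediate. For (b), suppose \(p_0\) forces that \(\dot O\) is dense open in \(\Co(\theta)\). We find an \(x\) and an extension of \(p_0\) forcing \(h(x)_i\in\dot O\) for all \(i<\rho\).

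We build a descending sequence \(\langle p_k:k<\rho\rangle\), writing \(x_k=x_{p_k}\), along with \(s^k\in S(x_k)\) such that \(s^k=^*p_k(x_k)\) and \(s^k\res x_l=s^l\) for \(l<k\). Let \(s^0=p_0(x_0)\). At a limit \(k\), let \(s^k=\bigcup_{l<k}s^l\), and let \(p_k\) be the completion of the earlier conditions by \(s^k\). Given \(p_k\), choose \(c_k\in\Co(\theta)\) extending \(s^k_k\) and \(p_{k+1}\) extending \(p_k\) such that \(p_{k+1}\) forces \(c_k\in\dot O\) and \(\dom(c_k)\subsetneq x_{k+1}\). Let
\[s^{k+1}=s^k\cup\bigl(p_{k+1}(x_{k+1})\res(x_{k+1}\setminus x_k)\bigr).\]

Finally, let \(x=\bigcup_{k<\rho}x_k\), and choose \(t\in S(x)\) with \(t_i\supseteq c_i\) for all \(i<\rho\). For \(i\geq k\), we have \(t_i\res x_k=s^i_i\res x_k=s^k_i\). Hence \(t\res x_k=^*p_k(x_k)\) for every \(k\). Let \(q\) be the completion of \(\{p_k:k<\rho\}\) by \(t\). Since \(x\) is contained in no \(x_k\), we have \(q(x)=t\), so \(q\) is as required.
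\end{proof}
\end{lma}

\begin{prp}\label{Model}
Suppose \(\lambda>\gamma\) is measurable, \(\theta=2^\lambda\), and \(h\) is generic for \(\Po(\theta)\). In \(V[h]\), \(2^\gamma=2^\lambda=\theta\) and \(\lambda\) carries a uniform \((\rho^+,\lambda)\)-indecomposable ultrafilter. If \(\lambda\) and some \(\nu<\gamma\) are strongly compact in \(V\), then \(\lambda\) is \(\nu\)-strongly compact in \(V[h]\).
\begin{proof}
In \(V\), \(\theta^\lambda=\theta\). So \(\Co(\theta)\), and hence \(\Po(\theta)\), forces \(2^\lambda\leq\theta\). Split \(\theta\), in \(V\), into \(\theta\) copies of \(\gamma\). By density, the function \(z\mapsto h(\{z\})_0(z)\) codes distinct subsets of \(\gamma\) on distinct copies. Thus \(2^\gamma=2^\lambda=\theta\) in \(V[h]\).

In \(V\), let \(F\) be any \(\lambda\)-complete ultrafilter on a set \(X\), and let \(j:V\to M\) be its ultrapower. Since \(j\) fixes every ordinal below \(\lambda\) and \(M\) is closed under \(\gamma\)-sequences, \(j(\Po(\theta))=\Po(j(\theta))\). Moreover, \(j\res\Po(\theta)\) is the isomorphism onto \(\Po(j[\theta])\) induced by \(j\res\theta\). Apply Lemma~\ref{Projection} with
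\[I=j[\theta],\qquad J=j(\theta)\setminus j[\theta],\qquad\Theta=|j(\theta)|^{<\gamma}.\]
It shows that forcing with \(\Co(\Theta)\) over \(V[h]\) adds a \(V\)-generic filter \(h^*\) on \(j(\Po(\theta))\) containing \(j[h]\). So \(j\) lifts to \(j^*:V[h]\to M[h^*]\), and
\[G=\{A\in P(X)^{V[h]}:[\mathrm{id}]_F\in j^*(A)\}\]
is a \(V[h]\)-ultrafilter that contains \(F\) and is \(\lambda\)-complete over \(V[h]\). Therefore, in \(V[h]\), Lemma~\ref{Transfer} applies to the filter generated by \(F\) and any generic system on \(\Theta\).

First let \(F\) be a normal ultrafilter on \(\lambda\). Then \(|j(\theta)|\leq\theta^\lambda=\theta\), so \(\Theta=\theta\). The system of Lemma~\ref{Narrow} gives a \((\rho^+,\lambda)\)-indecomposable ultrafilter extending \(F\). It is uniform because \(\lambda\) is still regular.

Now suppose \(\nu\) and \(\lambda\) are strongly compact in \(V\). Given \(\Lambda\geq\lambda\), let \(F\) be a \(\lambda\)-complete fine ultrafilter on \(P_\lambda(\Lambda)\) in \(V\). Lemma~\ref{Wide}, applied in \(V\), gives a \(\nu\)-complete system on \(\Theta\) that is still generic in \(V[h]\). So in \(V[h]\), \(F\) extends to a \(\nu\)-complete ultrafilter on \(P_\lambda(\Lambda)^V\). This generates a \(\nu\)-complete fine ultrafilter on \(P_\lambda(\Lambda)^{V[h]}\).
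\end{proof}
\end{prp}

\begin{thm}\label{Sharp}
Each of the following can be forced, with \(\lambda\) regular and not measurable.
\begin{enumerate}
\item[(1)] \(\lambda\) is \(\omega_1\)-strongly compact, \(2^{<\lambda}=\lambda^+\), and \(\lambda\) carries an indecomposable ultrafilter.
\item[(2)] \(\kappa\) is supercompact, \(\lambda=2^\kappa\), and \(\lambda\) carries a uniform \((\kappa,\lambda)\)-indecomposable ultrafilter.
\item[(3)] \(\kappa\) is supercompact, \(\lambda>2^{\kappa^+}\), and \(\lambda\) carries a uniform \((\kappa^+,\lambda)\)-indecomposable ultrafilter.
\end{enumerate}
For (1), we start with strongly compact cardinals \(\nu<\lambda\) such that \(2^\lambda=\lambda^+\). For (2) and (3), we start with a supercompact \(\kappa\) and a measurable \(\lambda>\kappa\).
\end{thm}
\begin{proof}[Proof of Theorem~\ref{Sharp}]
In each model, \(\lambda\) will be regular with \(\gamma<\lambda\leq2^\gamma\), and hence not measurable.

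For (1), choose a Mahlo cardinal \(\gamma\) strictly between \(\nu\) and \(\lambda\), and apply Proposition~\ref{Model} with \(\rho=\omega\).

For (2) and (3), first use Laver's preparation \cite{Laver} to make the supercompactness of \(\kappa\) indestructible by \(\kappa\)-directed closed forcing. The preparation has size \(\kappa\), so \(\lambda\) remains measurable. For (3), choose a Mahlo cardinal \(\gamma\) strictly between \(\kappa\) and \(\lambda\), and apply Proposition~\ref{Model} with \(\rho=\kappa\). The forcing is \(\kappa\)-directed closed, and \(2^{\kappa^+}<\gamma\) in the extension.

For (2), let \(\gamma=\kappa\), and let \(K\) be generic for \(\Co(\lambda)\). In \(V[K]\), \(\kappa\) is supercompact and \(2^\kappa=\lambda\). Let \(j\) be the ultrapower of \(V\) by a normal ultrafilter \(F\) on \(\lambda\), and let \(\Theta=j(\lambda)\setminus\lambda\). Then \(j\) fixes each condition of \(\Co(\lambda)\), and \(j(\Co(\lambda))\cong\Co(\lambda)\times\Co(\Theta)\). So \(j\) lifts to \(V[K]\) after forcing with \(\Co(\Theta)\), and we derive \(G\supseteq F\) from the lift as in Proposition~\ref{Model}. Now apply Lemmas~\ref{Wide} and~\ref{Transfer} in \(V[K]\), with \(\nu=\omega\) and \(\delta=\kappa\).
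\end{proof}

Lipparini \cite[Problem 1.1]{Lipparini} asked whether an ultrafilter that is \(\mu\)-decomposable for arbitrarily large \(\mu\) below a limit cardinal \(\kappa\) must be \(\kappa\)-decomposable or \(\kappa^+\)-decomposable. Here {\it \(\mu\)-decomposable} means not \((\mu,\mu^+)\)-indecomposable. The ultrafilter in (2) is a counterexample. It is neither \(\kappa\)-decomposable nor \(\kappa^+\)-decomposable. If the cardinals below \(\kappa\) at which it is decomposable were bounded, it would be \((\delta,\lambda)\)-indecomposable for some \(\delta<\kappa\), contrary to Theorem~\ref{MainThm}.

\end{document}
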